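\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[H\"older perturbations of MS semigroups]{H\"older perturbations of Morse-Smale semigroups}
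\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Morse-Smale parabolic equations are structurally stable under perturbations that are not Lipschitz continuous. Consider $u_t=\Delta u+f(x,u,\nabla u)$ with Dirichlet conditions, in any dimension, with equilibria as the only critical elements. Add a term $g(u)$ that is small in $C^\alpha$, $\alpha>1/2$, and supported away from certain \emph{flat values}; there are none if $f(x,u,0)$ has no zeros. Then the perturbed equation defines a flow on its attractor, topologically conjugate to the original one. The exponent $1/2$ is sharp. When $f$ does not depend on $x$, the equation is stable under \emph{all} $C^\alpha$-small terms $g(u)$, for some $\alpha<1$, if and only if $u=0$ is not an equilibrium.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The long time behavior of a dissipative equation is recorded by its global attractor. Since the nonlinearity of a model is never known exactly, a basic task of the theory is to decide which features of the attractor survive an error in the equation; see \cite{HMO,Hen81} for instance. The answer depends on the norm in which the error is measured, and the weaker this norm is, the more useful the answer.

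Let us fix the terminology. A \df{semigroup} in a Banach space $X$ is a family of maps $\{T(t)\colon t\geqslant 0\}$ with $T(0)=I$ and $T(t+s)=T(t)T(s)$, such that $(t,v)\mapsto T(t)v$ is continuous. Its \df{global attractor}, when it exists, is the compact invariant set that attracts all bounded sets. It is the union of the bounded \df{global solutions}, that is, of the bounded solutions defined for all $t\in\R$.

\begin{definition}
Two semigroups $T_1,T_2$ are \df{topologically conjugate} on their attractors $\A_1,\A_2$ if there is a homeomorphism $\Hc\colon\A_1\to\A_2$ such that $\Hc\circ T_1(t)=T_2(t)\circ\Hc$ for all $t\geqslant0$.
\end{definition}

A conjugacy preserves, in particular, the equilibria and the connections between them. Permanence of this smaller amount of information is known as {\it geometrical stability}.

The systems for which one expects stability are the Morse-Smale ones. For $C^1$-small perturbations the infinite dimensional theory is presented in \cite{HMO}; see also \cite{Lu}. Scalar parabolic equations on an interval are Morse-Smale as soon as their equilibria are hyperbolic \cite{Ang,Hen85}, and in higher dimension this property is generic among nonlinearities $f(x,u)$ \cite{BP}. Bortolan, Cardoso, Carvalho and Pires \cite{BCCP} asked whether differentiability of the perturbation can be dispensed with, and obtained geometrical stability for perturbations that are small in the Lipschitz norm. Later work includes equivalence of attractors for one dimensional equations \cite{BoP,LP}, shadowing near Morse-Smale attractors \cite{ACT}, and stability results for Lipschitz perturbations of diffeomorphisms of Banach spaces \cite{Tik}.

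Every structural stability theorem of this kind that we know requires the perturbation to have a small Lipschitz constant. For ordinary differential equations this cannot be avoided. The term $2\delta\sin(u/\delta)$ tends to zero with $\delta$ in $C^\alpha$ for every $\alpha<1$, and adding it to $\dot u=-u$ creates two new equilibria. The question of this paper is: {\it is the Lipschitz norm also the limit for parabolic equations?}

We show that it is not. Consider, in a bounded domain $\Omega\subset\R^d$ and with Dirichlet boundary conditions, the equation
\begin{equation}\label{E0}
u_t=\Delta u+f(x,u,\nabla u)
\end{equation}
and its perturbation
\begin{equation}\label{EP}
w_t=\Delta w+f(x,w,\nabla w)+g(w)+h(x,w,\nabla w).
\end{equation}
Here $h$ is small in the Lipschitz norm, as in \cite{BCCP}, while $g$ is only H\"older continuous. Thus $g$ may be nowhere differentiable, and the standard theory does not even give uniqueness for \eqref{EP}. Assume that \eqref{E0} is Morse-Smale, with equilibria as its only critical elements. We prove the following.
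\begin{itemize}
\item[\bf (I)] Let $g$ be small in $C^\alpha$, with $\alpha>1/2$, and supported away from the {\it flat values} of \eqref{E0}. These are among the zeros of the functions $f(x,\cdot,0)$. Then \eqref{EP} has forward and backward uniqueness on its attractor, and the resulting flow is topologically conjugate to that of \eqref{E0}.
\item[\bf (II)] If $f$ and $h$ do not depend on $x$ and $f(0,0)\neq0$, there is $\alpha<1$ such that the same holds for every $g$ that is small in $C^\alpha$, with no condition on its support. If $f(0,0)=0$, it is enough that $g$ vanish on a fixed neighborhood of $0$.
\item[\bf (III)] Statement (I) is false for $\alpha=1/2$, in every dimension, and the exception in (II) cannot be removed.
\end{itemize}

The mechanism is the following. The linearization of \eqref{EP} contains the potential $g'(w(x,t))$. Unless $w$ is nearly constant, this potential oscillates, and the heat operator averages the oscillations. The equation itself prevents $w$ from being nearly constant: where $f\neq0$, the quantities $w_t$ and $\Delta w$ cannot both be small. This gains half a derivative on $g$. Near the zeros of $f$ we use unique continuation instead. That tool requires control of the very potential we are estimating, so the two estimates are proved together, one scale at a time.

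Several ingredients come from elsewhere. That an irregular nonlinearity can be tamed by averaging along a nondegenerate path is the theme of \cite{CG}; here the path is the solution itself, and there is no noise. The one dimensional estimate behind the exponent $1/2$ is van der Corput's \cite[Chapter VIII]{Ste}. We remove the rough potential by an exponential substitution, as is done for the parabolic Anderson model in \cite{HL}. The passage from doubling inequalities to the size of sublevel sets goes back to \cite{GL}. The construction of a conjugacy from right inverses of the linearized operator is the method of Robbin and Robinson \cite{Robbin,Robinson}, extended to noninvertible maps in \cite{BK}. We carry it out in full, because \eqref{EP} is not known to generate a semigroup near its attractor.

In Section \ref{sec:GS} we describe the setting and the a priori bounds. Section \ref{sec:Cor} introduces {\it flat values} and {\it correctors}, and contains the estimate with exponent $1/2$, Proposition \ref{prop:half}. Section \ref{sec:Flat} deals with the flat values themselves. In Section \ref{sec:RI} we express transversality by a family of right inverses. Section \ref{sec:SS} contains our main result, Theorem \ref{main}, which gives (I) and (II). In Section \ref{sec:Ex} we prove (III) and return to the example of \cite{BCCP}. The proofs of three technical lemmas are left to Appendix \ref{app}.

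\section{Global solutions of the perturbed equation}\label{sec:GS}

Throughout, $\Omega\subset\R^d$, $d\geqslant1$, is a bounded connected open set with smooth boundary. The function $f\in C^2(\ob\times\R\times\R^d)$ is bounded, together with its derivatives of first and second order. The usual cut-off brings dissipative equations to this form; see Section \ref{sec:CI}. A \df{perturbation} is a pair $P=(g,h)$ of bounded continuous functions $g\colon\R\to\R$ and $h\colon\ob\times\R\times\R^d\to\R$. For $0<\alpha<1$ we set
\[
\|g\|_\alpha=\sup|g|+\sup_{0<|a-b|\leqslant1}\frac{|g(a)-g(b)|}{|a-b|^\alpha},\qquad
|P|_\alpha=\|g\|_\alpha+\sup|h|+{\rm Lip}(h),
\]
and $|P|_\infty=\sup|g|+\sup|h|$. Note that $|P|_\alpha$ is nondecreasing in $\alpha$. We abbreviate $f(w)=f(x,w,\nabla w)$ and $P(w)=g(w)+h(x,w,\nabla w)$. The letter $C$ denotes constants that do not depend on the perturbation or on the solutions considered.

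The phase space is $X=\{v\in C^1(\ob)\colon v|_{\partial\Omega}=0\}$, with norm $\|v\|_X=\sup|v|+\sup|\nabla v|$. We also use
\[
\Y=C_b(\R,X),\quad \|v\|=\sup_t\|v(t)\|_X,\qquad \Zc=C_b(\ob\times\R),\quad \|F\|_\infty=\sup|F|.
\]
In both spaces, \df{local convergence} means convergence in norm on each compact time interval, and $(\tau_sv)(t)=v(t+s)$. By $C^{\beta,\beta/2}$ we denote the parabolic H\"older spaces, and by $C^{2,1}$ the space of functions with continuous $v,\nabla v,\nabla^2v,v_t$.

We recall two facts on lin equations with Dirichlet conditions; see \cite{LSU,Lun} for the first and \cite{BT} for the second.
\begin{itemize}
\item[\bf (L1)] For $F\in L^\infty(\Omega\times\R)$, the function $KF(t)=\int_0^\infty e^{s\Delta}F(t-s)\,ds$ is the only $v\in\Y$ with $v_t-\Delta v=F$. The operator $K$ is bounded from $L^\infty$ into $C^{3/2,3/4}(\ob\times\R)$. Hence it takes bounded sets to locally precompact subsets of $\Y$. It is continuous for local convergence on bounded subsets of $\Zc$.
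\item[\bf (L2)] If $v\in C([a,b],X)$ satisfies $|v_t-\Delta v|\leqslant C(|v|+|\nabla v|)$ and $v(t_0)=0$ for some $t_0\in[a,b]$, then $v=0$ on $[a,b]$.
\end{itemize}

\begin{definition}
The set of \df{bounded global solutions} of \eqref{EP} and its \df{attractor} are
\[
\G_P=\{w\in\Y\colon w=K(f(w)+P(w))\}\quad\hbox{and}\quad\A_P=\{w(0)\colon w\in\G_P\}.
\]
For $P=0$ we write $\G$ and $\A$.
\end{definition}

By (L1), $\G_P$ is compact for local convergence. If $w_n$ are solutions on $[0,\infty)$ with bounded initial data and $t_n\to\infty$, then a subsequence of $w_n(t_n+\cdot)$ converges locally to an element of $\G_P$. So $\A_P$ attracts all solutions that start in a bounded set, whether or not they are unique. Equation \eqref{E0} generates a semigroup $T(t)$ in $X$ with global attractor $\A$, and by (L2) it acts on $\A$ as a flow.

\begin{definition}\label{def:MS}
We say that \eqref{E0} is \df{Morse-Smale} if:
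\begin{itemize}
\item[\bf (i)] it has finitely many equilibria, all of them hyperbolic;
\item[\bf (ii)] each $u\in\G$ converges to an equilibrium as $t\to-\infty$ and as $t\to+\infty$;
\item[\bf (iii)] $W^{\rm u}(e)$ and $W^{\rm s}_{loc}(e')$ are transversal for all equilibria $e,e'$.
\end{itemize}
\end{definition}

As in \cite{BCCP}, periodic orbits are not allowed. Definition \ref{def:MS} plays no role until Section \ref{sec:RI}. The next lemma is proved in Section \ref{app:1}.

\begin{lemma}\label{lem:apriori}
Let $|P|_{1/2}\leqslant1$.
\begin{itemize}
\item[\bf (a)] There is $M_0$, depending only on $f$ and $\Omega$, such that every $w\in\G_P$ satisfies
\[
\|w\|_{C^{5/2,5/4}(\ob\times\R)}\leqslant M_0\quad\hbox{and}\quad|w_t(x,t)-w_t(x,s)|\leqslant M_0|t-s|^{1/2}.
\]
\item[\bf (b)] Given $R,\eta>0$, if $|P|_\infty$ is small enough then every $w\in\G_P$ is $\eta$-close in $C^{2,1}(\ob\times[-R,R])$ to some $u\in\G$.
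\end{itemize}
\end{lemma}

For $w\in\Y$ we write the linearization of \eqref{E0} along $w$ as
\[
A_wv=\partial_uf(x,w,\nabla w)\,v+\partial_\xi f(x,w,\nabla w)\cdot\nabla v,\qquad L_wv=v_t-\Delta v-A_wv,
\]
where $\xi$ is the gradient variable of $f$. The map $w\mapsto A_w\in\mathcal L(\Y,\Zc)$ is bounded and Lipschitz continuous.

\section{Flat values and correctors}\label{sec:Cor}

In this section we show that the difference of two solutions of \eqref{EP}, multiplied by a suitable factor close to $1$, almost solves the linearization of \eqref{E0}.

\subsection{Correctors}
Let $\Gamma(x,s)=e^{-s}(4\pi s)^{-d/2}e^{-|x|^2/4s}$ for $s>0$, and $\Gamma=0$ for $s\leqslant0$. This is the fundamental solution of $\partial_t-\Delta+1$. For a function $\omega$ on $\R^{d+1}$ we write $\|\omega\|=\sup|\omega|+\sup|\nabla\omega|$. The gradient and the divergence always refer to $x$.

From now on $I$ denotes either $[-1,1]$ or $\R$. Two solutions $w,w'\in\G_P$ are \df{$r$-close on $I$} if $\|w(t)-w'(t)\|_X\leqslant r$ for all $t\in I$. We set $w_\theta=\theta w+(1-\theta)w'$ and, for $\gamma\in C^1(\R)$,
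\[
V[\gamma]=\int_0^1\gamma'(w_\theta)\,d\theta,\quad\hbox{so that}\quad\gamma(w)-\gamma(w')=V[\gamma]\,(w-w').
\]

\begin{definition}
A \df{corrector} of $\gamma\in C^1(\R)$, for the pair $(w,w')$ on $I$, is a function $\omega=\Gamma*W$, where $W\in L^\infty(\R^{d+1})$ coincides with $V[\gamma]$ on $\Omega\times I$.
\end{definition}

A corrector belongs to $W^{2,1}_{p,loc}$ for all $p<\infty$, has a continuous gradient, and solves $\omega_t-\Delta\omega+\omega=V[\gamma]$ in $\Omega\times I$. Therefore, in $\Omega\times I$,
\begin{equation}\label{gauge}
(\partial_t-\Delta)(e^{-\omega}v)=e^{-\omega}\big\{v_t-\Delta v-V[\gamma]v+(\omega-|\nabla\omega|^2)v+2\nabla\omega\cdot\nabla v\big\}.
\end{equation}
A sum of correctors is a corrector of the sum.

\begin{definition}\label{def:C}
Let $\alpha\in(1/2,1)$. A set $\Pc$ of perturbations has \df{property $({\rm C}_\alpha)$} if there are $\e_1,r,C>0$ such that the following holds. Whenever $P=(g,h)\in\Pc$, $|P|_\alpha\leqslant\e_1$, and $w,w'\in\G_P$ are $r$-close on $I$, the function $g$ is the sum of a uniformly convergent series of $C^1$ functions $g_j$ having correctors $\omega_j$ with $\sum_j\|\omega_j\|\leqslant C|P|_\alpha$.
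\end{definition}

\begin{lemma}\label{lem:diff}
In the situation of Definition \ref{def:C}, with $\e_1$ small, let $v=w-w'$, $\omega=\sum_j\omega_j$ and $\tilde v=e^{-\omega}v$. Then $\tilde v\in\Y$, $\|\tilde v-v\|\leqslant C|P|_\alpha\|v\|$ and
\begin{equation}\label{diffineq}
|L_w\tilde v|\leqslant C\Big(|P|_\alpha+\sup_{t\in I}\|v(t)\|_X\Big)\big(|\tilde v|+|\nabla\tilde v|\big)\quad\hbox{in }\Omega\times I.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from $\|\omega\|\leqslant C|P|_\alpha\leqslant1$. Subtracting the equations for $w$ and $w'$ gives
\[
v_t-\Delta v=A_wv+E+g(w)-g(w'),\qquad|E|\leqslant C\big(|P|_\alpha+\|v(t)\|_X\big)\big(|v|+|\nabla v|\big).
\]
Apply \eqref{gauge} to $\gamma=g_0+\dots+g_n$ and its corrector $\omega_0+\dots+\omega_n$. As $n\to\infty$, the function $g(w)-g(w')-V[\gamma]v$ tends to zero uniformly, and the correctors converge to $\omega$ together with their gradients. Hence, in the sense of distributions,
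\[
(\partial_t-\Delta)\tilde v=e^{-\omega}\big\{A_wv+E+(\omega-|\nabla\omega|^2)v+2\nabla\omega\cdot\nabla v\big\}.
\]
Since $|e^{-\omega}A_wv-A_w\tilde v|\leqslant C|\nabla\omega||\tilde v|$, we obtain \eqref{diffineq}.
\end{proof}

To estimate correctors we use the following lemma, proved in Section \ref{app:2}.

\begin{lemma}\label{lem:kernel}
Let $W\in L^\infty(\R^{d+1})$, $0<\delta\leqslant1$ and $\beta>0$.
\begin{itemize}
\item[\bf (a)] Suppose that $|W|\leqslant\beta\delta^{-1/2}$ and $W=\dive F_1+\partial_tF_2+F_3$, where $|F_1|,|F_3|\leqslant\beta$ and $|F_2|\leqslant\beta\delta^{1/2}$. Then $\|\Gamma*W\|\leqslant C\beta(1+|\log\delta|)$.
\item[\bf (b)] For $p=d+3$ we have $\|\Gamma*W\|\leqslant C\sup_t\|W\|_{L^p(\R^d\times[t,t+1])}$.
\end{itemize}
\end{lemma}

\subsection{The gain of half a derivative}

\begin{definition}
A number $c$ is a \df{flat value} of \eqref{E0} if there are $u\in\G$ and a point of $\ob\times\R$ at which
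\[
u=c,\qquad u_t=0,\qquad\nabla u=0,\qquad\nabla^2u=0.
\]
\end{definition}

By Lemma \ref{lem:apriori}, the flat values form a compact set. By the equation, a flat value satisfies $f(x,c,0)=0$ for some $x\in\ob$.

\begin{proposition}\label{prop:half}
Let $\alpha\in(1/2,1)$ and let $S\subset\R$ be a closed set without flat values. There are $\rho,\e_1,r,C>0$ with the following property. Let $|P|_{1/2}\leqslant\e_1$ and let $w,w'\in\G_P$ be $r$-close on $I$. Let $\gamma\in C^1(\R)$ be supported within distance $\rho$ of $S$, with
\begin{equation}\label{piece}
|\gamma|\leqslant\delta^\alpha,\qquad|\gamma'|\leqslant\delta^{\alpha-1}
\end{equation}
for some $0<\delta\leqslant1$. Then $\gamma$ has a corrector with $\|\omega\|\leqslant C\delta^{\alpha-1/2}(1+|\log\delta|)$.
\end{proposition}

\begin{proof}
{\bf Step 1. Localization.} Choose $\rho>0$ such that there is no flat value within distance $4\rho$ of $S$. By compactness, $|u_t|+|\nabla u|+|\nabla^2u|$ is bounded below by a positive constant at all points where $\dist(u,S)\leqslant4\rho$, uniformly in $u\in\G$. By Lemma \ref{lem:apriori}(a) and interpolation, $w-w'$ is small in $C^{2,1}(\ob\times I)$ when $r$ is small. Together with Lemma \ref{lem:apriori}(b), this shows that for small $\e_1$ and $r$ there is a similar lower bound for $w_\theta$ at the points of $\ob\times I$ where $\dist(w_\theta,S)\leqslant3\rho$.

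Extend $w$ and $w'$ to $\R^d\times\R$ by a linear extension operator in $x$ that is bounded in the H\"older norms of order at most $3$. The extended functions $w_\theta$, $\partial_tw_\theta$, $\nabla w_\theta$, $\nabla^2w_\theta$ are bounded and uniformly continuous, and $\partial_tw_\theta$ is $\frac12$-H\"older in $t$, with uniform constants. Consequently there are $\ell,\kappa>0$ such that, for each $\theta$ and each ball $B\subset\R^{d+1}$ of radius $\ell$ that meets $\ob\times I$, either $\gamma'(w_\theta)=0$ on $B$, or one of the inequalities
\[
{\rm(i)}\ |\partial_ew_\theta|\geqslant\kappa,\qquad{\rm(ii)}\ |\partial_e^2w_\theta|\geqslant\kappa,\qquad{\rm(iii)}\ |\partial_tw_\theta|\geqslant\kappa
\]
holds on all of $B$. Here $e\in\R^d$ is a unit vector that depends on $B$ and $\theta$.

{\bf Step 2. Cases (i) and (ii).} Let $\phi$ be the restriction of $w_\theta$ to a segment in $B$ with direction $e$. We claim that the integral of $\gamma'(\phi)$ over the segment is at most $C\delta^{\alpha-1/2}$ in absolute value. On an interval where $\phi'\neq0$,
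\begin{equation}\label{parts}
\Big|\int\gamma'(\phi)\Big|=\Big|\int\frac{(\gamma(\phi))'}{\phi'}\Big|\leqslant\delta^\alpha\Big(2\sup\frac1{|\phi'|}+{\rm Var}\,\frac1{\phi'}\Big).
\end{equation}
In case (i) this is at most $C\delta^\alpha$. In case (ii), $\phi'$ is monotone, and $\{|\phi'|\leqslant\delta^{1/2}\}$ is an interval of length at most $2\delta^{1/2}/\kappa$. That interval contributes at most $C\delta^{\alpha-1/2}$, by \eqref{piece}. On each of the at most two remaining intervals, \eqref{parts} gives the bound $3\delta^{\alpha-1/2}$. This proves the claim. Integrating from $\partial B$ in the direction $e$, we obtain
\[
\gamma'(w_\theta)=\partial_eF\ \hbox{ in }B,\qquad|F|\leqslant C\delta^{\alpha-1/2}.
\]

{\bf Step 3. Case (iii).} For each $x$, extend $1/\partial_tw_\theta(x,\cdot)$ by constants from the section of $B$ to $\R$, and mollify it in $t$ at scale $\delta$. The resulting function $m$ satisfies $|m|\leqslant C$, $|m_t|\leqslant C\delta^{-1/2}$ and $|1-m\,\partial_tw_\theta|\leqslant C\delta^{1/2}$ in $B$. In the identity
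\[
\gamma'(w_\theta)=\partial_t\big(m\gamma(w_\theta)\big)-m_t\gamma(w_\theta)+(1-m\,\partial_tw_\theta)\gamma'(w_\theta)
\]
we have $|m\gamma(w_\theta)|\leqslant C\delta^\alpha$, and the last two terms are at most $C\delta^{\alpha-1/2}$.

{\bf Step 4. Summation.} Fix a smooth partition of unity of $\R^{d+1}$, periodic under a lattice and subordinate to balls of radius $\ell$. Let $\chi$ be the sum of those of its members whose balls meet $\ob\times I$. Multiply the identities of Steps 2 and 3 by these members, move the members inside the derivatives, and add. Since the overlap is bounded, $\chi\gamma'(w_\theta)$ satisfies the hypotheses of Lemma \ref{lem:kernel}(a) with $\beta=C\delta^{\alpha-1/2}$. Take $\omega=\int_0^1\Gamma*(\chi\gamma'(w_\theta))\,d\theta$.
\end{proof}

Given $g$ with $\|g\|_\alpha\leqslant\e$ and $0<\rho\leqslant1$, let $g^{(j)}$ be the convolution of $g$ with a standard mollifier supported in $[-\rho2^{-j},\rho2^{-j}]$. Set $g_0=g^{(0)}$ and $g_j=g^{(j)}-g^{(j-1)}$. These \df{dyadic pieces} are smooth and supported within distance $\rho$ of $\supp g$, and
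\begin{equation}\label{dyadic}
g=\sum_{j\geqslant0}g_j,\qquad|g_j|\leqslant C\e2^{-j\alpha},\qquad|g_j'|\leqslant C\e2^{j(1-\alpha)}.
\end{equation}
Proposition \ref{prop:half} gives them correctors of norm at most $C\e(j+1)2^{-j(\alpha-1/2)}$, which is summable.

\begin{corollary}\label{cor:half}
If the closed set $S$ contains no flat value, then $\{P\colon\supp g\subset S\}$ has property $({\rm C}_\alpha)$ for every $\alpha\in(1/2,1)$.
\end{corollary}

\section{Correctors near flat values}\label{sec:Flat}

In this section $f=f(u,\xi)$ and $h=h(u,\xi)$ do not depend on $x$. We fix a closed set $S\subset\R$, and we assume that $0\notin S$ in case $f(0,0)=0$. We can then choose $c_0>0$ such that
\begin{equation}\label{c0}
f(c,0)\neq0\quad\hbox{for all }c\in S\cap[-2c_0,2c_0].
\end{equation}
All other zeros of $f(\cdot,0)$, and so all other flat values, may belong to $S$.

\subsection{Unique continuation}
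For $y=(x,t)$ let $Q_r(y)=B_r(x)\times(t-r^2,t]$, and let $Q_r=Q_r(0)$. We consider functions $v\in W^{2,1}_{2,loc}$ that satisfy
\begin{equation}\label{UCineq}
|v_t-\Delta v|\leqslant M(|v|+|\nabla v|).
\end{equation}
We use two known results: space-like unique continuation, and the space-time doubling property of Escauriaza, Fern\'andez and Vessella.

\begin{theorem}[\cite{Fer,EFV}]\label{teo:EFV}
\
\begin{itemize}
\item[\bf (a)] Let \eqref{UCineq} hold in $U\times(t_0-1,t_0]$, with $U$ open and connected. If $v(\cdot,t_0)$ vanishes on a ball, it vanishes on $U$.
\item[\bf (b)] Let \eqref{UCineq} hold in $Q_4$, and let $0<\int_{Q_4}v^2\leqslant\Theta\int_{B_1}v(\cdot,0)^2<\infty$. There are $D,r_0>0$, depending only on $d,M,\Theta$, such that $\int_{Q_{2r}}v^2\leqslant D\int_{Q_r}v^2$ for all $r\leqslant r_0$.
\end{itemize}
\end{theorem}

In Section \ref{app:3} we deduce the following.

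\begin{lemma}\label{lem:sub}
For each $M\geqslant1$ there are $C>0$ and $\sigma\in(0,1]$ with the following property. Suppose that $|v|\leqslant M$ and \eqref{UCineq} hold in $Q_8$, and that $\int_{B_1(x)}v(\cdot,t)^2\geqslant1/M$ for all $(x,t)\in Q_2$. Then the set $\{y\in Q_1\colon|v(y)|\leqslant\lambda\}$ has measure at most $C\lambda^\sigma$, for all $\lambda>0$.
\end{lemma}

We would like to apply this lemma to $\partial_1w$, whose equation contains the uncontrolled potential $g'(w)$. The next result shows that, to reach the level $\lambda$, it is enough to control an approximation of $g$ with an error of order $\lambda$.

\begin{lemma}\label{lem:level}
There are $C_0\geqslant|\Omega|$, $\sigma\in(0,1]$ and $\e_2>0$, depending only on $f,\Omega,c_0$, with the following property. Let $|P|_{1/2}\leqslant\e_2$, $w\in\G_P$ and $0<\lambda\leqslant1$. Suppose that some $\gamma\in C^1(\R)$ with $\sup|g-\gamma|\leqslant\e_2\lambda$ has a corrector $\omega$, for the pair $(w,w)$ on $\R$, with $\|\omega\|\leqslant1$. Then, for every $t\in\R$,
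\begin{equation}\label{level}
\big|\{(x,s)\in\Omega\times[t,t+1]\colon|w|\geqslant c_0/2,\ |\partial_1w|\leqslant\lambda\}\big|\leqslant C_0\lambda^\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ vanishes on $\partial\Omega$ and is Lipschitz continuous with a uniform constant. So we can fix $r_1\in(0,1/8)$ such that, whenever $Q_{r_1}(y)$ contains a point where $|w|\geqslant c_0/2$, the cylinder $Q=Q_{8r_1}(y)$ lies in $\Omega\times\R$ and $|w|\geqslant c_0/4$ on $Q$. The set in \eqref{level} is covered by a bounded number of such cylinders $Q_{r_1}(y)$, and we consider one of them.

There is $c_1>0$ such that
\begin{equation}\label{lower}
\|\partial_1u(s)\|_{L^2(B)}\geqslant c_1
\end{equation}
whenever $u\in\G$, $\sup|u(s)|\geqslant c_0/8$ and $B\subset\Omega$ is a ball of radius $r_1$. Otherwise, by compactness, $\partial_1u(s)$ would vanish on a ball for some such $u$ and $s$. Since $f$ does not depend on $x$, the function $\partial_1u$ satisfies \eqref{UCineq}. By Theorem \ref{teo:EFV}(a) we would have $\partial_1u(s)=0$ in $\Omega$, and the boundary condition would give $u(s)=0$, a contradiction.

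Let $q=\partial_1w$ and $R=(g-\gamma)(w)$. As $f+h$ is Lipschitz continuous and independent of $x$, differentiation of \eqref{EP} gives, in the weak sense,
\[
q_t-\Delta q=aq+b\cdot\nabla q+\gamma'(w)q+\partial_1R,
\]
with measurable $a,b$ bounded in terms of $f$ alone. For the pair $(w,w)$ we have $V[\gamma]=\gamma'(w)$. So by \eqref{gauge}, $\tilde q=e^{-\omega}q$ is a weak solution of
\begin{equation}\label{qt}
\tilde q_t-\Delta\tilde q-\tilde a\tilde q-\tilde b\cdot\nabla\tilde q=\partial_1(e^{-\omega}R)+e^{-\omega}R\,\partial_1\omega,
\end{equation}
where $\tilde a,\tilde b$ are again bounded in terms of $f$ alone. Let $z$ be the weak solution of \eqref{qt} in $Q$ that vanishes on the parabolic boundary. The maximum estimate for equations in divergence form \cite[Chapter III, \S7]{LSU} gives $|z|\leqslant C\sup|R|\leqslant C\e_2\lambda$.

The function $v=\tilde q-z$ solves the homogeneous equation. Hence it belongs to $W^{2,1}_{2,loc}(Q)$ and satisfies \eqref{UCineq}. For small $\e_2$,
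\[
|e^\omega v-\partial_1w|\leqslant C\e_2\lambda\leqslant\lambda\quad\hbox{in }Q.
\]
In particular $|v|\leqslant3(M_0+1)$, and $|v|\leqslant6\lambda$ wherever $|\partial_1w|\leqslant\lambda$. By \eqref{lower} and Lemma \ref{lem:apriori}(b), for small $\e_2$ we also have $\|v(s)\|_{L^2(B)}\geqslant c_1/6$ for every ball $B$ of radius $r_1$ in a time section of $Q$. After rescaling $Q$ to $Q_8$, Lemma \ref{lem:sub} applies with an $M$ that depends only on $f,\Omega,c_0$. This gives \eqref{level}.
\end{proof}

\subsection{Induction on the scale}

\begin{proposition}\label{prop:flat}
There is $\alpha\in(1/2,1)$ such that the set of perturbations with $\supp g\subset S$ and $h$ independent of $x$ has property $({\rm C}_\alpha)$.
\end{proposition}

\begin{proof}
Take $C_0,\sigma,\e_2$ from Lemma \ref{lem:level}, let $p=d+3$, and fix $\alpha$ with
\[
1-\frac{\sigma}{8p}<\alpha<1.
\]
Let $\e=|P|_\alpha$ be small. Using a cut-off function, write $g=g^a+g^b$, where $g^a$ is supported in $S\cap[-2c_0,2c_0]$ and $g^b$ vanishes on $[-c_0,c_0]$. Let $g_j^a,g_j^b$ be their dyadic pieces, formed with a small $\rho\leqslant c_0/4$, and let $g_j=g_j^a+g_j^b$. By \eqref{c0}, Proposition \ref{prop:half} applies to the pieces $g^a_j$. It gives them correctors whose norms add up to at most $C\e$.

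{\bf Step 1. From a level estimate to a corrector.} Let $w,w'\in\G_P$ be $r$-close on $I$, where $r\leqslant c_0/4$. Fix $j$, put $\delta=2^{-j}$, and suppose that $w$ satisfies \eqref{level} with $\lambda=\delta^{1/8}$. We claim that $\gamma=g^b_j$ has a corrector with
\begin{equation}\label{claim}
\|\omega\|\leqslant C\e\big(\delta^{\alpha-1/2}(1+|\log\delta|)+\delta^{\alpha-1+\sigma/(8p)}\big).
\end{equation}
For $t\in I$, the functions $\gamma(w_\theta)$ and $\gamma'(w_\theta)$ vanish outside $\{|w|\geqslant c_0/2\}$, and in particular near $\partial\Omega$. We extend them by zero outside $\Omega\times I$. With $\mu=\delta^{1/4}$ and $q_\theta=\partial_1w_\theta$,
\[
\gamma'(w_\theta)=\partial_1\Big(\frac{\gamma(w_\theta)\,q_\theta}{q_\theta^2+\mu^2}\Big)-\gamma(w_\theta)\,\partial_1\Big(\frac{q_\theta}{q_\theta^2+\mu^2}\Big)+\gamma'(w_\theta)\frac{\mu^2}{q_\theta^2+\mu^2}.
\]
The function under the first derivative is at most $C\e\delta^\alpha/\mu$. The second term is at most $C\e\delta^\alpha/\mu^2$, because $\partial_1q_\theta$ is bounded. The sum of the first two terms is at most $|\gamma'(w_\theta)|$ in absolute value. So Lemma \ref{lem:kernel}(a) applies to this sum with $\beta=C\e\delta^{\alpha-1/2}$, and yields the first term in \eqref{claim}.

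For the third term we note that, with $q_1=\partial_1w$,
\[
\int_0^1\frac{\mu^2}{q_\theta^2+\mu^2}\,d\theta\leqslant C\min\Big\{1,\frac{\mu}{|q_1|}\Big\}.
\]
Indeed, if $|q_1-q_0|\leqslant|q_1|/2$ then $|q_\theta|\geqslant|q_1|/2$ for all $\theta$; otherwise the integral is at most $\pi\mu/|q_1-q_0|\leqslant2\pi\mu/|q_1|$. Now separate the points where $|q_1|\leqslant\delta^{1/8}$, to which \eqref{level} applies, from those where $\mu/|q_1|<\delta^{1/8}$. On every time interval of length one, the $\theta$-integral of the third term then has $L^p$ norm at most
\[
C\e\delta^{\alpha-1}\big(C_0\delta^{\sigma/8}+|\Omega|\delta^{p/8}\big)^{1/p}\leqslant C\e\delta^{\alpha-1+\sigma/(8p)}.
\]
Lemma \ref{lem:kernel}(b) completes the proof of \eqref{claim}. By the choice of $\alpha$, the right side of \eqref{claim} has sum at most $C\e$ over $j\geqslant0$.

{\bf Step 2. The induction.} We show that, for small $\e$, every $w\in\G_P$ satisfies \eqref{level} with $\lambda=2^{-j/8}$, for all $j\geqslant0$. This is clear for $j=0$. Suppose that it holds for $j\leqslant n$. By Step 1, applied to the pair $(w,w)$ on $\R$, the function $\gamma=g_0+\dots+g_n$ has a corrector of norm at most $C\e$. By \eqref{dyadic}, $\sup|g-\gamma|\leqslant C\e2^{-n\alpha}$. These constants do not depend on $n$. So if $\e$ is below a threshold independent of $n$, then $C\e\leqslant1$ and $C\e2^{-n\alpha}\leqslant\e_22^{-(n+1)/8}$. Lemma \ref{lem:level} gives the assertion for $j=n+1$.

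Thus Step 1 applies for all $j$ and all $r$-close pairs, and property $({\rm C}_\alpha)$ follows.
\end{proof}

\section{Transversality and right inverses}\label{sec:RI}

We now assume that \eqref{E0} is Morse-Smale. This section concerns the unperturbed equation only. Define
\[
N(w)=w-Kf(w),\qquad D_w=I-KA_w\in\mathcal L(\Y),
\]
where $I$ is here the identity. Then $\G=N^{-1}(0)$, and $D_wv=KL_wv$ whenever $v\in\Y$ and $L_wv$ is bounded. Since $f$ has bounded second derivatives,
\begin{equation}\label{taylor}
\|N(w+v)-N(w+v')-D_w(v-v')\|\leqslant C\big(\|v\|+\|v'\|\big)\|v-v'\|.
\end{equation}
Let $\Zc_0$ be the space of those $F\in\Zc$ that vanish for $|t|\geqslant1$.

\begin{lemma}\label{lem:green}
There is $\nu>0$ such that, for each $u\in\G$, there are a constant $C_u$ and a linear map $G_u\colon\Zc_0\to\Y$ with
\[
L_uG_uF=F,\qquad\|G_uF(t)\|_X\leqslant C_ue^{-2\nu|t|}\|F\|_\infty.
\]
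\end{lemma}

\begin{proof}
Choose $\nu$ such that no linearization at an equilibrium has spectrum in $\{|{\rm Re}\,\lambda|\leqslant2\nu\}$. Let $u$ go from $e$ to $e'$, possibly with $u\equiv e=e'$, and take $t_0\geqslant1$ with $u(t_0)\in W^{\rm s}_{loc}(e')$. We use the standard description of the tangent spaces at $u(t_0)$; see \cite{Hen81,Hen85,BP}. The tangent space $E^s$ to $W^{\rm s}_{loc}(e')$ is closed and has finite codimension, and the solutions of $L_uv=0$ with $v(t_0)\in E^s$ satisfy $\|v(t)\|_X\leqslant C_ue^{-2\nu t}\|v(t_0)\|_X$ for $t\geqslant t_0$. Each tangent vector to $W^{\rm u}(e)$ is the value at $t_0$ of a global solution of $L_uv=0$ that is $O(e^{2\nu t})$ as $t\to-\infty$. By transversality, there are finitely many such solutions $v_1,\dots,v_k$ whose values at $t_0$ form a basis of a complement of $E^s$.

Given $F$, let $v_0$ be the solution of $L_uv_0=F$ that vanishes for $t\leqslant-1$. Define $G_uF=v_0-\sum c_iv_i$, with the coefficients determined by $G_uF(t_0)\in E^s$.
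\end{proof}

The constants $C_u$ are not yet uniform, and $G_u$ need not depend continuously on $u$. A partition of unity remedies both defects.

\begin{proposition}\label{prop:RI}
There are $R,r_*,C>0$ with the following property. Let $\W$ be the set of all $w\in\Y$ such that, for each $s\in\R$, some $u\in\G$ satisfies $\sup_{|t|\leqslant R}\|\tau_sw(t)-u(t)\|_X\leqslant r_*$. For $w\in\W$ there are operators $J_w\in\mathcal L(\Y)$ such that:
\begin{itemize}
\item[\bf (a)] $D_wJ_w=I$ and $J_{\tau_sw}\tau_s=\tau_sJ_w$;
\item[\bf (b)] $\|J_w\|\leqslant C$ and $\|J_w-J_{w'}\|\leqslant C\|w-w'\|$;
\item[\bf (c)] $(w,z)\mapsto J_wz$ is continuous for local convergence, when $w\in\W$ and $z$ stays bounded;
\item[\bf (d)] if $F\in\Zc$, then $J_wKF=K\tilde F$ with $\|\tilde F\|_\infty\leqslant C\|F\|_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u\in\G$ and $R_u\geqslant2$, let $\chi_u(t)$ be a smooth function with values in $[0,1]$ and $|\chi_u'|\leqslant2$, which equals $1$ for $|t|\leqslant R_u-1$ and $0$ for $|t|\geqslant R_u$. Put $G_u'=\chi_uG_u$. For $F\in\Zc_0$,
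\[
L_wG_u'F-F=\chi_u'G_uF+\chi_u(A_u-A_w)G_uF.
\]
Write $d_u(w)=\sup_{|t|\leqslant R_u}\|w(t)-u(t)\|_X$. Choosing first $R_u$ large and then $\delta_u$ small, we obtain
\begin{equation}\label{error}
|L_wG_u'F-F|\leqslant\tfrac\nu4e^{-\nu|t|}\|F\|_\infty\quad\hbox{whenever }d_u(w)<3\delta_u.
\end{equation}
By compactness, finitely many sets $\{d_{u_i}<\delta_{u_i}\}$ cover $\G$. Let $R=\max R_{u_i}$ and $r_*=\min\delta_{u_i}$. Set $\psi_i=\max\{0,3\delta_{u_i}-d_{u_i}\}$ and $\varphi_i=\psi_i/\sum_k\psi_k$. On $\W$ we have $\sum_k\psi_k\geqslant r_*$. So the $\varphi_i$ form a partition of unity on $\W$, and they are Lipschitz continuous for the seminorm $\sup_{|t|\leqslant R}\|w(t)\|_X$.

Let $b(t)=\max\{0,1-|t|\}$, a function with integral $1$. For $w\in\W$ and $F\in\Zc$ define
\[
B_wF=\int_\R\sum_i\varphi_i(\tau_sw)\,\tau_{-s}\,G'_{u_i}(b\,\tau_sF)\,ds,\qquad E_wF=F-L_wB_wF.
\]
At time $t$, only the values $|s-t|\leqslant R$ contribute to the integral. Since $F=\int\tau_{-s}(b\,\tau_sF)\,ds$ and $L_w\tau_{-s}=\tau_{-s}L_{\tau_sw}$, we have
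\[
E_wF=\int_\R\sum_i\varphi_i(\tau_sw)\,\tau_{-s}\,(I-L_{\tau_sw}G'_{u_i})(b\,\tau_sF)\,ds,
\]
and \eqref{error} gives $\|E_w\|_{\mathcal L(\Zc)}\leqslant1/2$. These formulas show that $B_w\colon\Zc\to\Y$ and $E_w\colon\Zc\to\Zc$ are uniformly bounded, commute with translations as in (a), and are Lipschitz continuous in $w$. Moreover, $B_wF(t)$ and $E_wF(t)$ depend only on the restrictions of $w$ and $F$ to $[t-2R,t+2R]$, and they do so continuously.

Let $\hat B_w=B_w\sum_{n\geqslant0}E_w^n$. Then $L_w\hat B_w=I$, that is, $\hat B_wF=K(F+A_w\hat B_wF)$. Define
\[
J_w=I+\hat B_wA_w.
\]
We have $D_wJ_w=I-KA_w+KL_w\hat B_wA_w=I$. The rest of (a), as well as (b) and (d), follows from the formulas. Property (c) holds for each term of the series, and the series converges uniformly.
\end{proof}

\section{Structural stability}\label{sec:SS}

We can now state precisely the kind of stability that we obtain.

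\begin{definition}\label{def:SS}
Equation \eqref{E0} is \df{$C^\alpha$-structurally stable} in a set $\Pc$ of perturbations if there are $\e,C>0$ such that the following holds for each $P\in\Pc$ with $|P|_\alpha\leqslant\e$.
\begin{itemize}
\item[\bf (i)] Exactly one $w\in\G_P$ passes through each point of $\A_P$. Thus $T_P(t)w(0)=w(t)$ defines a flow on $\A_P$.
\item[\bf (ii)] There is a homeomorphism $\Hc\colon\A_P\to\A$ such that
\[
\Hc\circ T_P(t)=T(t)\circ\Hc\quad\hbox{for all }t,\qquad\sup_{v\in\A_P}\|\Hc(v)-v\|_X\leqslant C|P|_\infty.
\]
\end{itemize}
\end{definition}

A solution on $[0,\infty)$ that starts in $\A_P$ can be joined to a bounded past. So (i) includes uniqueness for the Cauchy problem with data in $\A_P$.

\begin{proposition}\label{prop:SS}
If \eqref{E0} is Morse-Smale and $\Pc$ has property $({\rm C}_\alpha)$, then \eqref{E0} is $C^\alpha$-structurally stable in $\Pc$.
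\end{proposition}

\begin{proof}
Let $P\in\Pc$ with $|P|_\alpha\leqslant\e$, where $\e$ is small, and let $r$ be as in Definition \ref{def:C}.

{\bf Step 1. Uniqueness.} Let $w,w'\in\G_P$ with $w(0)=w'(0)$. If $\e$ is small, they are $r$-close on $[-1,1]$. Otherwise, letting $\e\to0$ and using (L1), we would find two different elements of $\G$ with the same value at $t=0$, against (L2). Lemma \ref{lem:diff} and (L2) now show that $e^{-\omega}(w-w')$ vanishes on $[-1,1]$. Repeating the argument at the integer times gives $w=w'$. This proves (i). It also shows that $w\mapsto w(0)$ is a homeomorphism from $\G_P$, with local convergence, onto $\A_P$.

{\bf Step 2. A map from $\G_P$ to $\G$.} By Lemma \ref{lem:apriori}(b), $\G_P\subset\W$. By \eqref{taylor} and Proposition \ref{prop:RI}, there is a fixed $r_0>0$ such that, for $w\in\W$, the map
\[
z\mapsto z-N(w+J_wz)
\]
has Lipschitz constant at most $1/2$ on the ball $\|z\|\leqslant r_0$. If $w\in\G_P$, then $\|N(w)\|=\|KP(w)\|\leqslant C|P|_\infty$. So this map has a unique fixed point $z(w)$ in the ball, and $\|z(w)\|\leqslant C|P|_\infty$. Define
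\[
H(w)=w+J_wz(w)\in\G.
\]
Then $\|H(w)-w\|\leqslant C|P|_\infty$, and $H\tau_s=\tau_sH$ by uniqueness. The successive approximations to $z(w)$ converge uniformly in $w$, and each is continuous in $w$ for local convergence. Hence $H$ is continuous for local convergence.

{\bf Step 3. $H$ is injective.} Suppose that $H(w)=H(w')$, and let $v=w-w'$. Then $\|v\|\leqslant C\e\leqslant r$, and Lemma \ref{lem:diff} applies on $\R$. From $D_wv=KL_w\tilde v+D_w(v-\tilde v)$ we obtain
\begin{equation}\label{twopoint}
\|D_wv\|\leqslant C\e\|v\|.
\end{equation}
On the other hand,
\[
v=J_w\big(z(w')-z(w)\big)+y,\qquad y=(J_{w'}-J_w)z(w'),\qquad\|y\|\leqslant C\e\|v\|.
\]
The operator $J_wD_w$ is the identity on the range of $J_w$, so $v-y=J_wD_w(v-y)$. With \eqref{twopoint} this gives $\|v\|\leqslant C\e\|v\|$. Hence $v=0$ if $\e$ is small.

{\bf Step 4. $H$ is surjective.} Fix $u\in\G$. For $\|v\|\leqslant r_*$ we have $w=u+v\in\W$, and we set
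\[
\zeta(v)=N(w)-D_wv-KP(w)=K\big(f(u)-f(w)+A_wv-P(w)\big),\qquad\Psi(v)=-J_w\zeta(v).
\]
The argument of $K$ is at most $C(\|v\|^2+\e)$. So $\Psi$ maps a ball $\|v\|\leqslant C_1\e$ into itself, if $C_1$ is large and then $\e$ is small. This ball is closed and convex in the Fr\'echet space $C(\R,X)$. By Proposition \ref{prop:RI}(c),(d) and (L1), $\Psi$ is continuous on it and has precompact image. Only the continuity of $g$ is used here. The Schauder-Tychonoff theorem gives a fixed point $v$.

Applying $D_w$ to $v=-J_w\zeta(v)$ we find $N(w)=KP(w)$, that is, $w\in\G_P$. Also $w+J_w\zeta(v)=u$ and $\|\zeta(v)\|\leqslant r_0$. Therefore $\zeta(v)=z(w)$ and $H(w)=u$.

Thus $H$ is a continuous bijection between compact metric spaces, hence a homeomorphism. The map $\Hc(w(0))=H(w)(0)$ has the properties in (ii).
\end{proof}

Combining this with Corollary \ref{cor:half} and Proposition \ref{prop:flat}, we arrive at our main result.

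\begin{theorem}\label{main}
Assume that \eqref{E0} is Morse-Smale, and let $S\subset\R$ be closed.
\begin{itemize}
\item[\bf (a)] Suppose that $S$ contains no flat value; this is the case if $f(x,c,0)\neq0$ for all $x\in\ob$ and $c\in S$. Then, for every $\alpha\in(1/2,1)$, equation \eqref{E0} is $C^\alpha$-structurally stable in the set of perturbations with $\supp g\subset S$.
\item[\bf (b)] Suppose that $f$ does not depend on $x$, and that $f(0,0)\neq0$ or $0\notin S$. Then there is $\alpha<1$ such that \eqref{E0} is $C^\alpha$-structurally stable in the set of perturbations with $\supp g\subset S$ and $h$ independent of $x$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:split}
The condition on the support only means that, near the excluded values, the perturbation must be small in the Lipschitz norm. Indeed, a cut-off function moves that part of $g$ into $h$.
\end{remark}

\begin{remark}
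The absence of flat values does not restrict the dynamics. Let $\psi\in X$ solve $-\Delta\psi=1$, and let $\Lambda>\sup|f|$. The substitution $u\mapsto u+\Lambda\psi$ turns \eqref{E0} into an equation of the same form with a positive nonlinearity. So every Morse-Smale attractor of \eqref{E0} also occurs for an equation to which item {\rm (a)} applies with $S=\R$.
\end{remark}

If $\sup|g|\leqslant\e$ and ${\rm Lip}(g)\leqslant\Lambda$, then $\|g\|_\alpha\leqslant\e+(2\e)^{1-\alpha}\Lambda^\alpha$. Hence, even among Lipschitz perturbations, the Lipschitz constant need not be small.

\begin{corollary}
Let \eqref{E0} be Morse-Smale, with $f$ independent of $x$ and $f(0,0)\neq0$. For every $\Lambda>0$ there is $\e>0$ such that, if ${\rm Lip}(g)\leqslant\Lambda$ and $\sup|g|\leqslant\e$, then \eqref{E0} and $w_t=\Delta w+f(w,\nabla w)+g(w)$ are topologically conjugate on their attractors.
\end{corollary}

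\section{Examples}\label{sec:Ex}

\subsection{The exponent $1/2$ is sharp}
Let $\Omega=\{1<|x|<2\}$ if $d\geqslant2$, and $\Omega=(1,2)$ if $d=1$. The equation $u_t=\Delta u+1$ is Morse-Smale and has no flat values, and its attractor is a single point. By Theorem \ref{main}(a), the attractor remains a single point when any $g$ that is small in $C^\alpha$, $\alpha>1/2$, is added.

\begin{proposition}\label{prop:sharp}
There are smooth functions $g$, with $\|g\|_{1/2}$ arbitrarily small, such that the attractor of $w_t=\Delta w+1+g(w)$ in $\Omega$ is not a single point.
\end{proposition}

\begin{proof}
For a smooth $\gamma$ with $|\gamma|\leqslant1/2$ and for $r_0\in[1,2]$, consider the problem
\[
(r^{d-1}y')'=r^{d-1}(1+\gamma(y)),\qquad y(r_0)=y'(r_0)=0.
\]
Its solution satisfies $c(r-r_0)^2\leqslant y(r)\leqslant Y(r-r_0)^2$ on $[1,2]$, where $c,Y>0$ depend only on $d$. Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ near $[0,Y]$, and for small $\eta,\delta>0$ take
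\[
\gamma(y)=-\eta\,\zeta(y)\,y\,(y^2+\delta^2)^{-1/4}.
\]
Then $\|\gamma\|_{1/2}\leqslant C\eta$ uniformly in $\delta$, and $-\gamma'(y)\geqslant\frac\eta2(y^2+\delta^2)^{-1/4}$ on $[0,Y]$.

The difference $y(1)-y(2)$ changes sign as $r_0$ goes from $1$ to $2$, so we can choose $r_0$ with $y(1)=y(2)$. The bounds on $y$ keep $r_0$ in a fixed compact interval $I_0\subset(1,2)$. Set $g(u)=\gamma(y(1)-u)$. Then $w(x)=y(1)-y(|x|)$ is an equilibrium of the perturbed equation, and
\[
g'(w(x))\geqslant\frac{c'\eta}{\big||x|-r_0\big|+\sqrt\delta}
\]
with $c'>0$ depending only on $d$. Fix $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on a neighborhood of $\{x\in\Omega\colon|x|\in I_0\}$. For fixed $\eta$, we have $\int g'(w)\varphi^2\to\infty$ as $\delta\to0$, so this integral eventually exceeds $\int|\nabla\varphi|^2$. The linearization at $w$ then has a positive eigenvalue, and the attractor contains a nontrivial unstable manifold of $w$.
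\end{proof}

\subsection{The role of the zero equilibrium}

\begin{proposition}\label{prop:zero}
Let \eqref{E0} be Morse-Smale, with $f$ independent of $x$. It is $C^\alpha$-structurally stable in the set of all perturbations $(g,0)$, for some $\alpha<1$, if and only if $f(0,0)\neq0$.
\end{proposition}

\begin{proof}
If $f(0,0)\neq0$, apply Theorem \ref{main}(b) with $S=\R$. Suppose that $f(0,0)=0$. Let $k$ be the largest dimension of the unstable manifold of an equilibrium. The set $\A$ is a countable union of compact discs of dimension at most $k$, so its topological dimension is at most $k$. Fix $\Lambda$ so large that the Dirichlet operator $\Delta+\partial_\xi f(0,0)\cdot\nabla+\partial_uf(0,0)+\Lambda$ has more than $k$ positive eigenvalues, counted with multiplicity. This is possible because the operator has constant coefficients and is therefore similar to a self-adjoint one.

Let $g(u)=\Lambda\delta\sin(u/\delta)$. For every $\alpha<1$ we have $\|g\|_\alpha\to0$ as $\delta\to0$. But $\A_P$ contains the local unstable manifold of $0$, which has dimension greater than $k$. So $\A_P$ is not homeomorphic to $\A$.
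\end{proof}

We do not determine the best exponent in Theorem \ref{main}(b) when flat values are present.

\subsection{The Chafee-Infante equation}\label{sec:CI}
Consider, on $(0,\pi)$ and with Dirichlet conditions,
\begin{equation}\label{CI}
u_t=u_{xx}+\lambda(u-u^3)+\eta\sin(u_x)+\eta\,g(u),
\end{equation}
where $\lambda>0$ is not the square of an integer. For $g=0$ this is the example of \cite{BCCP}. Let $g$ be any function with $\|g\|_\alpha<\infty$, for some $\alpha\in(1/2,1)$, that is Lipschitz continuous near $0$. For instance, $g$ may coincide with the Weierstrass function $\sum_j2^{-j\alpha}\cos(2^ju)$ for $|u|\geqslant1/10$.

Modify $\lambda(u-u^3)$ for $|u|\geqslant2$ so that it becomes bounded with bounded derivatives, keeps its sign, and stays away from zero there. By the maximum principle, for small $\eta$ the bounded global solutions of both the original and the modified equation satisfy $|u|<2$, so they are the same. For $\eta=0$ the equation is Morse-Smale \cite{CI,Hen85,Ang}, and the strong maximum principle gives $|u|<1$ on the attractor. Hence the only flat value is $0$.

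By Theorem \ref{main}(a) and Remark \ref{rem:split}, for small $|\eta|$ equation \eqref{CI} defines a flow on its attractor. This flow is conjugate to the Chafee-Infante flow by a homeomorphism that moves points by at most $C|\eta|$ in the $C^1$ norm.

\appendix

\section{Technical results}\label{app}

\subsection{Proof of Lemma \ref{lem:apriori}}\label{app:1}
We have $w=KF$, where $F=f(w)+P(w)$ is uniformly bounded. By (L1), $w$ is bounded in $C^{3/2,3/4}$, and hence $F$ is bounded in $C^{1/2,1/4}$. The Schauder estimates up to the lateral boundary \cite[Chapter IV]{LSU}, applied on time intervals of fixed length, bound $w$ in $C^{5/2,5/4}$.

In particular, $w$ is Lipschitz continuous in $t$ and $\nabla w$ is $\frac34$-H\"older in $t$. So $F$ is bounded in $C^{1/2}(\R,C(\ob))$. The Dirichlet Laplacian is sectorial in $C(\ob)$, with spectrum in the negative half-line. The H\"older maximal regularity theorem for bounded solutions \cite[Sections 3.1 and 4.4]{Lun} then gives
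\[
\|w_t\|_{C^{1/2}(\R,C(\ob))}\leqslant C\|F\|_{C^{1/2}(\R,C(\ob))}.
\]
This proves (a).

If $|P_n|_{1/2}\leqslant1$, $|P_n|_\infty\to0$ and $w_n\in\G_{P_n}$, then by (a) a subsequence converges in $C^{2,1}$ on compact time intervals. Its limit belongs to $\G$. This proves (b). \qed

\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:2}
For $k=0,1,2$ we have
\[
\|\nabla^k\Gamma(\cdot,s)\|_{L^1}\leqslant Cs^{-k/2}e^{-s},\qquad\|\partial_s\nabla^k\Gamma(\cdot,s)\|_{L^1}\leqslant C(1+s^{-1})s^{-k/2}e^{-s}.
\]
With a smooth cut-off in $s$ at scale $\delta$, write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ is supported in $s\leqslant2\delta$ and $\Gamma_1$ in $s\geqslant\delta$. Then $\|\Gamma_0*W\|\leqslant C\delta^{1/2}\sup|W|\leqslant C\beta$. In $\Gamma_1*W$ we move the derivatives from $F_1$ and $F_2$ to the kernel. For $k=0,1$, the norms in $L^1(\R^{d+1})$ satisfy
\[
\|\nabla^k\Gamma_1\|_{L^1}\leqslant C,\qquad\|\nabla^{k+1}\Gamma_1\|_{L^1}\leqslant C(1+|\log\delta|),\qquad\|\partial_s\nabla^k\Gamma_1\|_{L^1}\leqslant C\delta^{-1/2}.
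\]
This gives (a).

Since $p>d+2$, the norms of $\Gamma$ and $\nabla\Gamma$ in $L^{p'}(\R^d\times[n,n+1])$ are finite, and they decay exponentially in $n$. Item (b) follows from H\"older's inequality. \qed

\subsection{Proof of Lemma \ref{lem:sub}}\label{app:3}
All constants here depend only on $d$ and $M$. Theorem \ref{teo:EFV}(b) applies in $Q_4(y)$ for every $y\in Q_2$, with the same $\Theta$. Hence there are $D$ and $r_0\leqslant1$ with
\begin{equation}\label{dbl}
\int_{Q_{2r}(y)}v^2\leqslant D\int_{Q_r(y)}v^2\quad\hbox{for }y\in Q_2,\ r\leqslant r_0.
\end{equation}

We also have $\int_{Q_{r_0}(y)}v^2\geqslant c>0$. Indeed, by the interior $W^{2,1}_p$ estimates, the translates of the admissible functions are precompact in $C(\overline{Q_4})$, together with their gradients. If there were no such $c$, a limit would satisfy \eqref{UCineq} and $\int_{B_1}v(\cdot,0)^2\geqslant1/M$, and would vanish on $Q_{r_0}$. This contradicts Theorem \ref{teo:EFV}(a). Iterating \eqref{dbl}, we find $k$ such that
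\begin{equation}\label{growth}
\sup_{Q_r(y)}|v|\geqslant c\,r^k\quad\hbox{for }y\in Q_2,\ r\leqslant r_0.
\end{equation}

By a {\it box of size $r$} we mean the product of a closed cube of side $r$ and a closed time interval of length $r^2$. Let $R\subset Q_2$ be a box of size $r\leqslant r_0/(2d)$, and let $y$ be the center of its top face. Then $Q_{r/2}(y)\subset R\subset\overline{Q_{dr}(y)}$. Denote by $[v]_R$ the H\"older seminorm on $R$ with exponent $1/2$ for the parabolic distance. The interior estimates, followed by a fixed number of applications of \eqref{dbl}, give
\[
r^{1/2}[v]_R\leqslant C\Big(r^{-d-2}\int_{Q_{2dr}(y)}v^2\Big)^{1/2}\leqslant C\sup_R|v|.
\]
So there is an integer $m\geqslant2$, independent of $R$, with the following property. If $R$ is divided into $m^{d+2}$ boxes of size $r/m$, then on one of them, containing a maximum point of $|v|$, we have $|v|\geqslant\frac12\sup_R|v|$. By \eqref{growth}, $|v|\geqslant c'r^k$ on that box.

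Cover $Q_1$ by finitely many boxes of a fixed small size, contained in $Q_2$. Divide each of them, discard the box just found, and repeat the procedure in the remaining ones. After $n$ steps, the remaining boxes have total measure at most $C(1-m^{-d-2})^n$, and $|v|\geqslant c''m^{-nk}$ on all the discarded boxes. For small $\lambda$, take the largest $n$ with $c''m^{-nk}>\lambda$. This gives the bound $C\lambda^\sigma$ for some $\sigma\in(0,1]$. For the other values of $\lambda$ the bound is trivial. \qed

\begin{thebibliography}{99}

\bibitem{Ang} S.B. Angenent, The Morse-Smale property for a semilinear parabolic equation, J. Differential Equations 62 (1986), 427--442.

\bibitem{ACT} J.M. Arrieta, A.N. Carvalho and C.R. Takaessu Jr., Shadowing for infinite dimensional dynamical systems, arXiv:2502.08315.

\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal. 50 (1973), 10--25.

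\bibitem{BK} P. Berger and A. Kocsard, Structural stability of the inverse limit of endomorphisms, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1227--1253.

\bibitem{BCCP} M.C. Bortolan, C.A.E.N. Cardoso, A.N. Carvalho and L. Pires, Lipschitz perturbations of Morse-Smale semigroups, arXiv:1705.09947.

\bibitem{BoP} M.C. Bortolan and L. Pires, Topological equivalence of global attractors for Lipschitz perturbations of the Chafee-Infante equation.

\bibitem{BP} P. Brunovsk\'y and P. Pol\'a\v cik, The Morse-Smale structure of a generic reaction-diffusion equation in higher space dimension, J. Differential Equations 135 (1997), 129--181.

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{CI} N. Chafee and E.F. Infante, A bifurcation problem for a nonlinear partial differential equation of parabolic type, Applicable Anal. 4 (1974), 17--37.

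\bibitem{EFV} L. Escauriaza, F.J. Fern\'andez and S. Vessella, Doubling properties of caloric functions, Appl. Anal. 85 (2006), 205--223.

\bibitem{Fer} F.J. Fern\'andez, Unique continuation for parabolic operators II, Comm. Partial Differential Equations 28 (2003), 1597--1604.

\bibitem{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{HL} M. Hairer and C. Labb\'e, A simple construction of the continuum parabolic Anderson model on $\R^2$, Electron. Commun. Probab. 20 (2015), no. 43.

\bibitem{HMO} J.K. Hale, L.T. Magalh\~aes and W.M. Oliva, Dynamics in Infinite Dimensions, 2nd ed., Springer, 2002.

\bibitem{Hen81} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Hen85} D. Henry, Some infinite-dimensional Morse-Smale systems defined by parabolic partial differential equations, J. Differential Equations 59 (1985), 165--205.

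\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{LP} J. Lee and L. Pires, Structural stability for scalar reaction-diffusion equations, Electron. J. Qual. Theory Differ. Equ. (2023).

\bibitem{Lu} K. Lu, Structural stability for scalar parabolic equations, J. Differential Equations 114 (1994), 253--271.

\bibitem{Lun} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.

\bibitem{Robbin} J.W. Robbin, A structural stability theorem, Ann. of Math. 94 (1971), 447--493.

\bibitem{Robinson} C. Robinson, Structural stability of $C^1$ diffeomorphisms, J. Differential Equations 22 (1976), 28--73.

\bibitem{Ste} E.M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{Tik} S. Tikhomirov, Discontinuous generalized hyperbolicity and structural stability, arXiv:2610.04179.

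\end{thebibliography}

\end{document}
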